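# A short proof that spineless extensions of FLₑ are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galatos and St. John proved that, for every finite set Γ of spineless simple equations, every variety between CRL + Γ and RL has an undecidable word problem. We give a short proof of this theorem and of its companion for equational theories. A pigeonhole argument based on Dickson's lemma replaces the linear algebra of the original proof. One explicitly defined set of words replaces its analysis of and-branching machines.

## 1. Introduction

### The theorem

RL and CRL denote the varieties of residuated lattices and commutative residuated lattices [4]. The $\{\vee,\cdot,1\}$-reduct of a residuated lattice is an *idempotent semiring*: a join-semilattice with a monoid multiplication that distributes over $\vee$. An inequality $u\le v$ abbreviates $u\vee v=v$. A variety has an *undecidable word problem* if, for some fixed finite set $E$ of equations in finitely many generators, it is undecidable which equations in those generators follow from $E$ in the variety.

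Let $\mathbb N=\{0,1,\dots\}$. For $d\in\mathbb N^n$ write $\xi^d=\xi_1^{d_1}\cdots\xi_n^{d_n}$, and let $\mathbf 1=(1,\dots,1)$. A *simple equation* is an inequality

$$[D]:\qquad \xi_1\cdots\xi_n\ \le\ \bigvee_{d\in D}\xi^d,$$

where $D\subseteq\mathbb N^n$ is finite and nonempty and every variable occurs on the right. The order of the factors is immaterial, since we impose these equations only on commutative algebras.

A *spine* is a subset of $\mathbb N^k$, $k\ge1$, whose nonzero elements can be listed as $v_1,\dots,v_k$ so that the last nonzero coordinate of $v_r$ is the $r$-th. For $k=1$ the spines are the sets $\{a\}$ and $\{0,a\}$ with $a>0$. The equation $[D]$ is *spineless* if, for every $k\ge 1$ and every matrix $T\in\mathbb N^{k\times n}$,

$$TD\text{ is a spine}\quad\Longrightarrow\quad T\mathbf 1\in TD. \tag{S}$$

This is the definition in [5, §5.2], with monoid substitutions written as matrices. For example, $\xi\le\xi^2\vee\xi^3$ is spineless, while $\xi\le\xi^2$ and $\xi\le1\vee\xi^2$ are not.

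An equation is *expansive* if it has a substitution instance $\xi^N\le\xi^{N+c_1}\vee\dots\vee\xi^{N+c_m}$ with $N,m,c_1,\dots,c_m\ge1$.

**Theorem** (Galatos and St. John [5, Theorems 5.5 and 5.9]). *Let Γ be a finite set of spineless simple equations.*

**(a)** *Every variety between CRL + Γ and RL has an undecidable word problem. One presentation works for all these varieties, and both it and the queries use only $\vee,\cdot,1$.*

**(b)** *If Γ contains an expansive equation, then CRL + Γ has an undecidable equational theory.*

By the standard algebraization [4], (a) gives undecidable deducibility for every logic between FL and FLₑ + Γ, and (b) gives undecidable theoremhood for FLₑ + Γ. The constant 0 of these logics plays no role and may be interpreted arbitrarily.

### Previous work

Undecidability for CRL itself goes back to Lincoln, Mitchell, Scedrov and Shankar [9]. Horčík [7] treated many noncommutative varieties. To my knowledge, the only existing proof of the theorem is that of [5], which builds on St. John's thesis [11]. The same machinery is used for complexity lower bounds in the later monograph [2].

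That proof has two long parts.

1. It builds a three-register and-branching machine that stores a number $n$ as $K^n$. It then shows that equations satisfying an arithmetic condition $(\star\star)$ are admissible as extra computation rules [5, §§3, 6, 7].
2. It shows that spineless equations satisfy $(\star\star)$, using block decompositions of matrices, a characterization of the non-spineless equations, and a quantitative consequence of Farkas's lemma [5, §8].

### What is new

The new contribution is the proof, which simplifies both parts.

- **The arithmetic (Lemma 1).** We write a weight vector as a sum of vectors from a fixed finite set. If its values have large gaps, the summands with large multiplicity already form the rows of a matrix that sends $D$ to a spine. No block decomposition or duality theorem is needed.
- **The encoding (Lemmas 2 and 3).** We encode an ordinary two-counter machine by seven relation schemes, and define the set of words that determines the countermodel by an explicit formula. Each relation is checked in a single step. There is no auxiliary machine, no extended computation relation, and no induction on derivations. Lemma 1 handles states and registers alike.

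Several ideas are retained from [5]: the coding $n\mapsto K^n$ with its loop invariants, the condition $(\star\star)$, of which Lemma 1 is a variant, and the addition of two rows in Step 3 of that lemma. The use of potency for (b) is also from [5]. Testing for zero by a join comes from [9]. Lemma 4 is standard phase semantics [3, 6], whose use for verifying encodings goes back to Lafont [8]. We include its proof.

We use only two outside results. One is Minsky's theorem, stated in §3. The other is **Dickson's lemma** [1]: every subset of $\mathbb N^n$ has finitely many minimal elements in the coordinatewise order.

## 2. The gap lemma

Given $D\subseteq\mathbb N^n$ and an integer $K\ge2$, call a function $\varphi$ on $\mathbb N^n$ *sparse* if

- $\varphi(e)=b_0+b_1e_1+\dots+b_ne_n$ for some nonnegative rationals $b_0,\dots,b_n$, and
- $\varphi(D)\subseteq\{0,1,K,K^2,\dots\}$.

**Lemma 1.** *Let $[D]$ be spineless. For all sufficiently large $K$, any two sparse functions $\varphi,\psi$ admit a common $d\in D$ with*

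$$\varphi(\mathbf 1)=\varphi(d)=\max\varphi(D),\qquad \psi(\mathbf 1)=\psi(d)=\max\psi(D).$$

*Proof.* **Step 1: choosing $K$.** For each partition $\pi$ of $D$, let

$$L_\pi=\{g\in\mathbb N^n:\ d\mapsto g\cdot d\text{ is constant on each block of }\pi\}.$$

If $g\le g'$ both lie in $L_\pi$, so does $g'-g$. Hence every element of $L_\pi$ is a sum of minimal elements of $L_\pi\setminus\{0\}$. Let $G$ be the set of all these minimal elements, over all $\pi$. By Dickson's lemma $G$ is finite. Take any integer $K\ge2$ with

$$K>B:=\max_{d\in D}\ \sum_{g\in G}g\cdot d .$$

Let $\varphi,\psi$ be sparse. If both are constant, there is nothing to prove. If just one is constant, every $d$ works for it, so we may replace it by the other. Assume therefore that neither is constant.

**Step 2: one function.** Let $\sigma\in\mathbb N^n$ be a positive multiple of the linear part $(b_1,\dots,b_n)$ of $\varphi$. Since $\sigma\ne0$ and every variable occurs on the right of $[D]$, some $\sigma\cdot d$ with $d\in D$ is positive. List the positive values as $s_1<\dots<s_k$, put $s_0=0$, and let

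$$D_r=\{d\in D:\sigma\cdot d=s_r\}\qquad(0\le r\le k).$$

Only $D_0$ may be empty. For $d,d'\in D$, the inequality $\varphi(d)<\varphi(d')$ implies $K\varphi(d)\le\varphi(d')$, and hence $K(\varphi(d)-b_0)\le\varphi(d')-b_0$. Thus $s_r\ge Ks_{r-1}$. Since also $s_r>0$, we have

$$s_r>Bs_{r-1}\qquad(1\le r\le k). \tag{1}$$

By Step 1 we can write $\sigma=\sum_g\lambda_g\,g$ with $\lambda_g\in\mathbb N$, where $g$ ranges over the members of $G$ that are constant on each $D_r$.

Fix $r\ge1$. *Some $g$ in this sum is positive on $D_r$ and has $\lambda_g>s_{r-1}$.* Otherwise, for $d\in D_r$, we would have $s_r=\sum_g\lambda_g\,(g\cdot d)\le Bs_{r-1}$, contrary to (1). Choose such a $g$ and call it $g_r$. It vanishes on $D_0\cup\dots\cup D_{r-1}$, because $g_r\cdot d\ge1$ implies $\sigma\cdot d\ge\lambda_{g_r}>s_{r-1}$.

Let $T$ be the matrix with rows $\sigma,g_2,\dots,g_k$. It sends every element of $D_0$ to $0$. For $r\ge1$, it sends all of $D_r$ to a single vector whose last nonzero coordinate is the $r$-th. So $TD$ is a spine, and (S) gives $T\mathbf 1=Td$ for some $d\in D$. The last row of $T$ is nonzero, so the last coordinate of $T\mathbf 1$ is positive, which forces $d\in D_k$. The first coordinate now gives $\sigma\cdot\mathbf 1=s_k$. That is,

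$$\varphi(\mathbf 1)=\max\varphi(D).$$

The same argument applies to $\psi$.

**Step 3: two functions.** Let $P$ and $P'$ be the subsets of $D$ on which $\varphi$ and $\psi$, respectively, attain their maxima. It remains to show that $P\cap P'\ne\emptyset$.

The vector $g=g_k$ has a constant value $a>0$ on $P=D_k$ and vanishes on $D\setminus P$. Since $g\cdot\mathbf 1>0$, condition (S) for the one-row matrix $g$ gives $g\cdot\mathbf 1=a$. Obtain $g'$ and $a'$ from $\psi$ in the same way.

If $P$ and $P'$ were disjoint, the vector $a'g+ag'$ would take the value $aa'$ on $P\cup P'$, the value $0$ on the rest of $D$, and the value $2aa'$ at $\mathbf 1$. This contradicts (S). ∎

From now on, fix $K\ge2$ large enough for every equation in the finite set Γ.

## 3. The presentation

A *two-counter machine* has a finite set of states, including a halting state $h$, and finitely many instructions $i=(p,j,\delta,q)$. Here $p$ and $q$ are states, $p\ne h$, $j\in\{1,2\}$, and $\delta\in\{1,-1,0\}$.

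A *configuration* is a triple $(p,n_1,n_2)$ with $p$ a state and $n_1,n_2\in\mathbb N$. The instruction $i$ changes the state from $p$ to $q$ and adds $\delta$ to $n_j$. If $\delta=-1$, it applies only when $n_j>0$. If $\delta=0$, it applies only when $n_j=0$. A configuration is *accepted* if some finite sequence of steps leads from it to $(h,0,0)$.

**Minsky's theorem** [10, Chapter 14]. *There is a two-counter machine whose set of accepted configurations is undecidable.*

(The usual conditional decrement is a pair of our instructions, and a machine can be made to empty both counters before halting.) Fix such a machine.

Our generators are of two kinds:

- four *tokens* $x_1,x_2,y_1,y_2$;
- the *control letters*, namely the states, the instructions with $\delta\ne0$, and a letter $z_a$ for each token $a$.

Encode a configuration $C=(p,n_1,n_2)$ by the word

$$\langle C\rangle=p\,x_1^{K^{n_1}}x_2^{K^{n_2}},\qquad\text{and put}\qquad f=\langle h,0,0\rangle=hx_1x_2 .$$

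The finite set $E$ consists of $ab\le ba$ for all generators $a,b$, together with the following relations.

For all distinct tokens $a,b$, all states $q$, and $j=1,2$:

$$\text{(E1)}\ \ z_ab\le z_a,\qquad\text{(E2)}\ \ z_a\le f,\qquad\text{(E3)}\ \ qy_j\le qx_j .$$

For each instruction $(p,j,0,q)$:

$$\text{(E4)}\ \ px_j\le qx_j\vee z_{x_j}\vee z_{y_j}.$$

For each instruction $i=(p,j,\delta,q)$ with $\delta\ne0$:

$$\text{(E5)}\ \ p\le i\vee z_{y_j},\qquad\text{(E6)}\ \ ix_j^{\alpha}\le iy_j^{\beta},\qquad\text{(E7)}\ \ i\le q\vee z_{x_j}.$$

Here $(\alpha,\beta)=(1,K)$ if $\delta=1$, and $(\alpha,\beta)=(K,1)$ if $\delta=-1$. Thus $\beta/\alpha=K^\delta$.

Informally, $z_a$ checks that the token $a$ is absent. Relation (E6) multiplies a counter by $K^\delta$ while turning $x_j$ into $y_j$, and (E3) turns $y_j$ back into $x_j$.

**Lemma 2.** *If $C$ is accepted, then $E$ implies $\langle C\rangle\le f$ in every idempotent semiring.*

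*Proof.* The generators commute. By (E1) and (E2), $z_aw\le f$ for every product $w$ of tokens other than $a$.

It suffices to show $\langle C\rangle\le\langle C'\rangle\vee f$ whenever an instruction $i=(p,j,\delta,q)$ takes $C$ to $C'$. Let $w$ be the power of $x_{3-j}$ in $\langle C\rangle$.

If $\delta=0$, then $\langle C\rangle=px_jw$ and $\langle C'\rangle=qx_jw$, so we multiply (E4) by $w$.

Otherwise $\langle C\rangle=px_j^{\alpha m}w$ and $\langle C'\rangle=qx_j^{\beta m}w$ for some integer $m\ge 1$. Applying (E5), then (E6) repeatedly, then (E7), and then (E3) repeatedly gives

$$px_j^{\alpha m}w\ \le\ ix_j^{\alpha m}w\vee f\ \le\ iy_j^{\beta m}w\vee f\ \le\ qy_j^{\beta m}w\vee f\ \le\ qx_j^{\beta m}w\vee f.\qquad∎$$

## 4. An invariant set of words

Let $M$ be the free commutative monoid on the generators, and let $|w|_a$ be the number of occurrences of the letter $a$ in $w\in M$. Put

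$$\nu(w)=\bigl(|w|_{x_1}+|w|_{y_1},\ \ |w|_{x_2}+|w|_{y_2}\bigr).$$

For an instruction $i=(p,j,\delta,q)$ with $\delta\ne0$, define $\nu_i(w)$ in the same way, except that its $j$-th coordinate is $K^\delta|w|_{x_j}+|w|_{y_j}$. For each state $q$, let

$$H_q=\{(K^{n_1},K^{n_2}):\ (q,n_1,n_2)\text{ is accepted}\}.$$

Define $A\subseteq M$ to consist of the words $w$ that contain exactly one control letter, counted with multiplicity, and satisfy the corresponding condition below.

| Control letter of $w$ | Condition |
|---|---|
| a state $q$ | $\nu(w)\in H_q$ |
| an instruction $i=(p,j,\delta,q)$ | $\nu_i(w)\in H_q$ |
| $z_a$ | $a$ does not occur in $w$ |

In particular,

$$\langle C\rangle\in A\iff C\text{ is accepted},\qquad\text{and}\qquad f\in A. \tag{2}$$

For words $u,v_1,\dots,v_m\in M$, say that $A$ *respects* $u\le v_1\vee\dots\vee v_m$ if, for every $c\in M$,

$$v_1c,\dots,v_mc\in A\quad\Longrightarrow\quad uc\in A .$$

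**Lemma 3.** *The set $A$ respects*

1. *every relation in $E$;*
2. *every inequality $t_1\cdots t_n\le\bigvee_{d\in D}t^d$ with $[D]\in\Gamma$ and $t_1,\dots,t_n\in M$.*

*Proof.* **Part 1.** The commutation relations are trivial. For any other relation, suppose that each joinand on its right, multiplied by $c$, lies in $A$. Each joinand already has a control letter, so $c$ is a product of tokens.

- **(E1)** If $a$ does not occur in $c$, it does not occur in $bc$.
- **(E2)** No instruction leaves $h$, so $H_h=\{(1,1)\}$. Thus $fc\in A$ forces $c=1$, and $z_a\in A$.
- **(E3)** We have $\nu(y_jc)=\nu(x_jc)$.
- **(E4)** We have $\nu(x_jc)=(K^{n_1},K^{n_2})$ with $(q,n_1,n_2)$ accepted. Neither $x_j$ nor $y_j$ occurs in $c$, so $n_j=0$. Hence $(p,n_1,n_2)$ is accepted, and $px_jc\in A$.
- **(E5)** We have $\nu_i(c)=(K^{n_1},K^{n_2})$ with $(q,n_1,n_2)$ accepted. Since $y_j$ does not occur in $c$, the pair $\nu(c)$ is obtained from $\nu_i(c)$ by changing the $j$-th coordinate to $K^{n_j-\delta}$. This coordinate is an integer, so $n_j-\delta\ge0$. Thus $\nu(c)$ codes a configuration with state $p$ that $i$ takes to $(q,n_1,n_2)$. Hence $pc\in A$.
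- **(E6)** We have $\nu_i(x_j^\alpha c)=\nu_i(y_j^\beta c)$, because $K^\delta\alpha=\beta$.
- **(E7)** Since $x_j$ does not occur in $c$, we have $\nu_i(c)=\nu(c)\in H_q$.

**Part 2.** Fix $c\in M$ and put $w(e)=t^ec$ for $e\in\mathbb N^n$. Suppose that $w(d)\in A$ for all $d\in D$. We must show that $w(\mathbf 1)\in A$.

For each letter $s$, the function $e\mapsto|w(e)|_s$ is affine with nonnegative coefficients. If $s$ is a control letter, its values on $D$ lie in $\{0,1\}$, so it is sparse.

If two different control letters occurred among the words $w(d)$, Lemma 1 would give a single $w(d)$ containing both, which is impossible. So all the $w(d)$ have the same control letter $s$. Lemma 1 also gives $|w(\mathbf 1)|_{s'}=\max_{d\in D}|w(d)|_{s'}$ for every control letter $s'$. Hence $w(\mathbf 1)$ contains $s$ exactly once and contains no other control letter.

Suppose that $s=z_a$. Then $e\mapsto|w(e)|_a$ vanishes on $D$, so by Lemma 1 it vanishes at $\mathbf 1$. Hence $w(\mathbf 1)\in A$.

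Suppose that $s$ is a state $q$. Then both coordinates of $e\mapsto\nu(w(e))$ are sparse. Lemma 1 gives $d\in D$ with $\nu(w(\mathbf 1))=\nu(w(d))\in H_q$, so $w(\mathbf 1)\in A$. If $s$ is an instruction $i$, the same argument applies with $\nu_i$ in place of $\nu$. ∎

## 5. Proof of the theorem

**Lemma 4.** *There are an algebra $\mathbf R$ in CRL + Γ and an interpretation of the generators in $\mathbf R$ under which an inequality $u\le v_1\vee\dots\vee v_m$ between words holds if and only if $A$ respects it. In particular, $E$ holds under this interpretation.*

*Proof.* For $Y\subseteq M$ let

$$\gamma Y=\{u\in M:\ \text{for all }c\in M,\ \ Yc\subseteq A\Rightarrow uc\in A\}.$$

This is the intersection of those sets $\{u:uc\in A\}$ that contain $Y$, so $\gamma$ is a closure operator. Replacing $c$ by $vc$ for $v\in Z$ shows that $(\gamma Y)Z\subseteq\gamma(YZ)$. Applying this twice gives $\gamma(\gamma Y\cdot\gamma Z)=\gamma(YZ)$. Also $\gamma(\gamma Y\cup\gamma Z)=\gamma(Y\cup Z)$.

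The closed sets therefore form a commutative idempotent semiring $\mathbf R$, with join $\gamma(Y\cup Z)$, product $\gamma(YZ)$ and unit $\gamma\{1\}$. The map $\gamma$ is a homomorphism onto it from the semiring of all subsets of $M$.

Intersection gives meets. For closed $Y,Z$, the set $Y\to Z=\{u:uY\subseteq Z\}$ is closed, since $\gamma(Y\to Z)\,Y\subseteq\gamma Z=Z$. It is the residual, because $\gamma(XY)\subseteq Z$ if and only if $X\subseteq Y\to Z$. So $\mathbf R$ is a commutative residuated lattice.

Interpret each generator $a$ as $\gamma\{a\}$. Then $u\le v_1\vee\dots\vee v_m$ holds if and only if $u\in\gamma\{v_1,\dots,v_m\}$, which says exactly that $A$ respects it. By Lemma 3(1), $E$ holds.

Finally, let $[D]\in\Gamma$ and let $Y_1,\dots,Y_n$ be closed. For any $t_1\in Y_1,\dots,t_n\in Y_n$, Lemma 3(2) gives

$$t_1\cdots t_n\in\gamma\{t^d:d\in D\}\subseteq\gamma\Bigl(\bigcup_{d\in D}Y_1^{d_1}\cdots Y_n^{d_n}\Bigr).$$

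Hence $\gamma(Y_1\cdots Y_n)$ is contained in the last set. That is, $\mathbf R$ satisfies $[D]$. ∎

**Proof of (a).** Let $\mathcal V$ be a variety between CRL + Γ and RL. We claim that

$$C\text{ is accepted}\iff E\text{ implies }\langle C\rangle\le f\text{ in }\mathcal V .$$

The forward direction is Lemma 2. For the converse, note that $\mathbf R\in\mathcal V$ and that $E$ holds under the interpretation of Lemma 4. So $\langle C\rangle\le f$ holds there, and $A$ respects it. Taking $c=1$ and using (2), we conclude that $C$ is accepted.

The finite set $E$ is fixed, and $\langle C\rangle$ is computable from $C$. Minsky's theorem now gives (a). ∎

**Proof of (b).** Let CRL + Γ satisfy $\xi^N\le\xi^{N+c_1}\vee\dots\vee\xi^{N+c_m}$ with all $c_r\ge1$. For any element $b\le1$ this gives $b^N\le b^{N+1}\le b^N$, so $b^N$ is idempotent. Regard the generators as variables and put

$$\theta=\Bigl(1\wedge\bigwedge_{(u\le v)\in E}(u\to v)\Bigr)^{N}.$$

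We claim that $C$ is accepted if and only if CRL + Γ satisfies $\theta\cdot\langle C\rangle\le f$.

Suppose that this inequality is valid. Under the interpretation of Lemma 4 we have $\theta=1$, since $E$ holds. So $\langle C\rangle\le f$ holds there, and $C$ is accepted as in (a).

Conversely, suppose that $C$ is accepted. Interpret the variables arbitrarily in an algebra $\mathbf S$ of CRL + Γ. Then $\theta^2=\theta\le1$. For each relation $u\le v$ in $E$ we have $\theta u\le v$, and hence $\theta u\le\theta v$. The map $b\mapsto\theta b$ is a homomorphism of idempotent semirings from $\mathbf S$ onto $\theta\mathbf S$, whose unit is $\theta$. The images of the generators therefore satisfy $E$. Lemma 2, applied in $\theta\mathbf S$, gives $\theta\cdot\langle C\rangle\le\theta f\le f$.

This proves the claim, and Minsky's theorem gives (b). ∎
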